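\documentclass[amsmath,amssymb]{revtex4}
\usepackage{times}
\def\e{\epsilon}
\def\d{\delta}
\def\G{\Gamma}
\def\Tr{\mathrm{Tr}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}

\begin{document}
\title{Current, Noise and Counting Statistics of a FM/quantum dot/FM System at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate all current cumulants of a quantum dot with Coulomb interaction $U$ and coherent spin flip $R$ between two ferromagnetic (FM) leads. The calculation uses local Fermi-liquid theory. It is exact through third order in bias and temperature, with no expansion in $U$, $R$ or the tunnel rates, and it does not require a conserved spin component. At zero temperature we obtain closed forms for the parallel (P) and antiparallel (AP) alignments. The AP result involves only ground-state occupations known from the Bethe ansatz. It shows that the AP current, including its cubic term, is linear in the squared lead polarization for every $U$. For half-metallic leads, spin flip opens a perfect channel whose noise starts at fifth order in the bias.
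\end{abstract}
\maketitle

\section{Introduction}

A quantum dot between two ferromagnets is a spin valve in which a single interacting spin controls the current. A transverse field rotates this spin and competes with the polarization of the leads. Shot noise is a useful probe of the competition, because it reveals correlations between the transmitted electrons \cite{bb}.

Souza, Egues and Jauho \cite{sej} calculated the current and noise of this system in the Hartree-Fock approximation. They found that spin flip brings the AP curves close to the P curves and suppresses the tunnelling magnetoresistance (TMR). Their noise formula has the Landauer form, and they later noted that it disagrees with rate-equation results for a singly occupied dot \cite{sje}. Other work on spin valves treats noise and counting statistics to lowest order in tunnelling \cite{bkm,luk}, noise in slave-boson mean-field theory \cite{ls}, and the linear conductance by the numerical renormalization group \cite{csl}.

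Nonlinear noise has been obtained exactly in $U$ for nonmagnetic leads, by Fermi-liquid theory \cite{noz,al}. The counting statistics is known through order $V^3$ in the bias at the particle-hole symmetric point \cite{sela,gk,sakano}. Current and noise are known away from that point \cite{mora09,mora15}, and Oguri {\it et al.} \cite{oguri} obtained both in an arbitrary magnetic field. These calculations assume that spin is conserved. That fails when polarized leads and spin flip are present together.

Here we remove this restriction. We derive the generating function of all cumulants through third order in bias and temperature, for coupling matrices that need not commute with each other or with the dot Hamiltonian. We then evaluate it in closed form at zero temperature for the model of Ref.~\cite{sej}. The zero-temperature spin-$1/2$ formulas of Ref.~\cite{oguri} are the first two cumulants of our result at zero polarization. Our theory covers low energies, including the Kondo regime. It does not cover the high-bias current plateaus studied in Ref.~\cite{sej}.

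Section II defines the model and states the Fermi-liquid input. Section III derives the generating function, Sec. IV evaluates it for the two alignments, and Sec. V concludes.

\section{System}

We set $e=\hbar=k_B=1$ and write $H=H_{\rm leads}+H_D+H_T$, with
\begin{equation}
H_D=\e_d(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow+R(d_\uparrow^\dagger d_\downarrow+d_\downarrow^\dagger d_\uparrow),\qquad U\ge0 .
\end{equation}
The leads have wide flat bands. We collect their four channels $(L\!\uparrow,L\!\downarrow,R\!\uparrow,R\!\downarrow)$ in a vector $c(\e)$, so that
\begin{equation}
H_{\rm leads}=\int d\e\,\e\,c^\dagger c,\qquad H_T=\int\frac{d\e}{\sqrt{2\pi}}\,c^\dagger Wd+{\rm h.c.},
\end{equation}
where $W$ is a $4\times2$ matrix. Let $\Pi$ project on the left lead and let $\bar\Pi=1-\Pi$. The coupling matrices are $\G^L=W^\dagger\Pi W$ and $\G^R=W^\dagger\bar\Pi W$. For the spin valve of Ref.~\cite{sej},
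\begin{equation}
\G^L=\G_0(1+p\sigma_z),\qquad \G^R=\G_0(1\pm p\sigma_z),
\label{valve}
\end{equation}
where $p$ is the polarization and the upper (lower) sign refers to P (AP). In Sec. III the couplings are arbitrary, provided that $\G=\G^L+\G^R$ is invertible. In Eq.~(\ref{valve}) this excludes only the P case with $p=1$. The leads have temperature $T$ and chemical potentials $\mu_{L,R}=\pm V/2$, with $V\ge0$.

Only the two channels $\psi=u^\dagger c$, with $u=W\G^{-1/2}$, couple to the dot. Their weights in the two leads are the $2\times2$ matrices
\begin{equation}
\gamma=u^\dagger\Pi u=\G^{-1/2}\G^L\G^{-1/2},\qquad \bar\gamma=1-\gamma .
\end{equation}
In equilibrium their elastic scattering amplitude is
\begin{equation}
s(\e,T)=1-i\G^{1/2}G^r(\e,T)\G^{1/2},
\label{amp}
\end{equation}
where $G^r$ is the interacting dot Green function. We write $s=s(0,0)$.

Our physical input is the local Fermi-liquid description of the Anderson impurity \cite{noz,al,mora15,filippone}, which we use without rederiving it. {\it Below an energy scale $E^*$, the channels $\psi$ are free chiral fermions with a unitary scattering matrix $s$, perturbed at the dot by the local operators that symmetry allows. An operator of dimension $k$ has a coefficient of order $(E^*)^{1-k}$.} In the Kondo regime at small $R$, $E^*$ is of the order of the Kondo temperature. We expand only in $E/E^*$, where $E=\max(V,T)$.

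\section{Current and Noise}

For $2\times2$ matrices we use the notation
\begin{equation}
\tilde X=\Tr X-X,\qquad X\wedge Y=\Tr(\tilde XY).
\end{equation}
Thus $\tilde XX=\det X$ and $X\wedge X=2\det X$.

{\it Scattering operator.} At the fixed point the four channels scatter with the matrix $\mathcal S=1+u(s-1)u^\dagger$. Let $\hat{\mathcal S}_0$ be the corresponding many-body operator. In the interaction picture the perturbation is a polynomial in the incoming field $\psi(t)=\int d\e\,e^{-i\e t}\psi(\e)/\sqrt{2\pi}$, its adjoint and their derivatives. Since $\{\psi(t),\psi^\dagger(t')\}=\d(t-t')$, the commutators in the Magnus expansion of its time-ordered exponential are contact terms, which only renormalize local couplings. The full scattering operator is therefore
\begin{equation}
\hat{\mathcal S}=\hat{\mathcal S}_0\,e^{iK},
\end{equation}
where $K$ is the time integral of a local Hermitian density. Expansions of this type have been used for integrable impurities \cite{lesage,freton}. We do not need integrability.

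Up to total derivatives, the most general charge-conserving $K$ through dimension three is
\begin{equation}
K=2\int d\e:\!\psi^\dagger(\alpha\e+\beta\e^2)\psi\!:-\,2\pi\int dt:\!\left(2\phi\Lambda^\dagger\Lambda+\Lambda^\dagger\Lambda_\kappa+\Lambda_\kappa^\dagger\Lambda\right)\!:,
\label{K}
\end{equation}
with $\Lambda=\psi_2\psi_1$ and $\Lambda_\kappa=\psi_2(\kappa\,i\partial_t\psi)_1+(\kappa\,i\partial_t\psi)_2\psi_1$. Here $\alpha$ and $\beta$ are Hermitian matrices, $\phi$ is real and $\kappa$ is a complex matrix. Normal ordering refers to the Fermi sea at $\mu=0$. The list is complete: $\Lambda$ is the only pair operator without derivatives, the $\Lambda_\kappa$ span the four products $\psi_i\partial_t\psi_j$, and the Pauli principle gives six-fermion terms dimension at least five.

Consider a Gaussian state with $\langle\psi_j^\dagger(\e')\psi_i(\e)\rangle=n_{ij}(\e)\d(\e-\e')$. Define $\Delta n=n-\Theta(-\e)$, $m_0=\int d\e\,\Delta n$ and $m_1=\int d\e\,\e\,\Delta n$. Over a long time $t_0$, Wick's theorem gives $\langle K\rangle=t_0\Phi[n]/2\pi$, with
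\begin{equation}
\Phi[n]=2\int d\e\,\Tr[(\alpha\e+\beta\e^2)\Delta n]-\phi\,m_0\wedge m_0-m_0\wedge(\kappa m_1+m_1\kappa^\dagger).
\label{Phi}
\end{equation}
The one-body part of $K$ in this state is the functional derivative of $\Phi$,
\begin{equation}
h(\e)=2\alpha\e-2\phi\tilde m_0+2\beta\e^2-\widetilde{(\kappa m_1+m_1\kappa^\dagger)}-\e(\tilde m_0\kappa+\kappa^\dagger\tilde m_0).
\label{h}
\end{equation}

{\it Parameters.} The amplitude (\ref{amp}) is the coefficient of $\d(\e-\e')$ in $\langle\{\hat{\mathcal S}^\dagger\psi(\e)\hat{\mathcal S},\psi^\dagger(\e')\}\rangle$. We expand it in $K$ in the thermal state, where $m_0=0$ and $m_1=\pi^2T^2/6$. The first-order term is $ish$. The second-order term is $-\frac12s\langle\{[\psi,K],[K,\psi^\dagger]\}\rangle$. Its average consists of $h^2$ and of $4\phi^2$ times the two-particle-one-hole phase space $(\e^2+\pi^2T^2)/2$. With $\kappa_h=(\kappa+\kappa^\dagger)/2$,
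\begin{equation}
s^\dagger s(\e,T)=1+2i\Big(\alpha\e+\beta\e^2-\frac{\pi^2T^2}{6}\tilde\kappa_h\Big)-2\alpha^2\e^2-\phi^2(\e^2+\pi^2T^2)+\dots
\label{match}
\end{equation}
A common shift $\mu$ of the Fermi levels gives $m_0=\mu$ and $h(\mu)=2(\alpha-\phi)\mu$ to first order. It is equivalent to $\e_d\to\e_d-\mu$, so
\begin{equation}
s^\dagger\,\partial s/\partial\e_d=-2i(\alpha-\phi).
\label{shift}
\end{equation}
The equilibrium Green function thus fixes $s$, $\alpha$, $\beta$, $\phi$ and $\kappa_h$. The anti-Hermitian part of $\kappa$ will drop out of the zero-temperature result.

{\it Generating function.} The charge that leaves the left lead has the generating function \cite{ll,klich}
\begin{equation}
\F(z)=\lim_{t_0\to\infty}\frac{2\pi}{t_0}\ln\big\langle z^{N_L}\hat{\mathcal S}^\dagger z^{-N_L}\hat{\mathcal S}\big\rangle,\qquad z>0 .
\label{def}
\end{equation}
The $k$th current cumulant is $(z\partial_z)^k\F/2\pi$ at $z=1$. The current $I$ is the first cumulant, and the noise $S$ is twice the second.

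The average in Eq.~(\ref{def}) equals $\Tr(\hat a\,e^{-iK}\hat b\,e^{iK})$. Here $\hat a$ is the incoming density operator times $z^{N_L}$, and $\hat b=\hat{\mathcal S}_0^\dagger z^{-N_L}\hat{\mathcal S}_0$. Both operators are Gaussian and diagonal in energy. Their one-particle matrices are
\begin{equation}
a=z^\Pi\frac{f}{1-f},\qquad b=\mathcal S^\dagger z^{-\Pi}\mathcal S,
\end{equation}
where $f=f_L\Pi+f_R\bar\Pi$ contains the Fermi functions. Wick's theorem therefore applies to the expansion in $K$.

We label the factors $e^{\pm iK}$ by $\pm$. The contractions follow by commuting fields through $\hat b$. For a creation operator in $-$ and an annihilation operator in $+$, and for the reverse case, they are respectively
\begin{equation}
g^<=u^\dagger(a^{-1}+b)^{-1}u,\qquad g^>=u^\dagger(a+b^{-1})^{-1}u .
\label{g}
\end{equation}
Within one factor, the occupation matrices are
\begin{equation}
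n^+=u^\dagger(a^{-1}+b)^{-1}b\,u,\qquad n^-=(n^+)^\dagger .
\label{n}
\end{equation}
All of these depend on energy only through $f$. By scaling, a connected term with vertices of dimensions $k_i$ is then of order $E^{1+\sum(k_i-1)}$. Through order $E^3$ we need only
\[
i\langle K^+\rangle-i\langle K^-\rangle+\langle K^-K^+\rangle_c-\tfrac12\langle K^+K^+\rangle_c-\tfrac12\langle K^-K^-\rangle_c ,
\]
with only $\alpha$ and $\phi$ kept in the quadratic terms.

Two vertices are joined by either two or four lines. With two lines, each vertex reduces to $h^\pm=2\alpha\e-2\phi\,\tilde m_0[n^\pm]$. With four lines, each of $\langle\Lambda^\dagger(t)\Lambda(0)\rangle$ and $\langle\Lambda(t)\Lambda^\dagger(0)\rangle$ is the determinant of a time-dependent contraction. After Fourier transformation, the sum of the two contributions is $t_0/2\pi$ times
\begin{equation}
\Psi(h,Y,h',X)=\int d\e\,\Tr(hYh'X)+\phi^2\!\int d^4\e\,\d(\e_1+\e_2-\e_3-\e_4)\,[X(\e_1)\wedge X(\e_2)]\,[Y(\e_3)\wedge Y(\e_4)] ,
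\label{Psi}
\end{equation}
where $X$ and $Y$ stand for the lesser and greater contractions. Adding $\ln\Tr(\hat a\hat b)$, we obtain our general result,
\begin{equation}
\begin{split}
\F={}&\int d\e\,\ln\det(1-f+fz^\Pi b)+i\Phi[n^+]-i\Phi[n^-]\\
&+\Psi(h^-,g^>,h^+,g^<)-\frac12\sum_\pm\Psi(h^\pm,1-n^\pm,h^\pm,n^\pm)+O(E^4).
\end{split}
\label{main}
\end{equation}
It holds for any ratio $V/T$. The first term is the Levitov-Lesovik formula \cite{ll}. The four-line part of $\Psi$ describes two-particle collisions, which are absent from mean-field theories.

{\it Zero temperature.} Put $\xi=z-1$ and $\tau=s-1$. Then $zb=1+\xi\mathcal S^\dagger\bar\Pi\mathcal S$ and $b^{-1}=1+\xi\mathcal S^\dagger\Pi\mathcal S$. At $T=0$ the contractions are constant in each of three energy ranges. Outside the bias window,
\begin{equation}
\begin{aligned}
\e<-V/2:&\quad n^\pm=1,\quad g^<=1+\xi s^\dagger\gamma s,\quad g^>=0,\\
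\e>V/2:&\quad n^\pm=0,\quad g^<=0,\quad g^>=(1+\xi s^\dagger\bar\gamma s)/z .
\end{aligned}
\end{equation}
Inside the window, $a$ is infinite in the left lead and zero in the right lead. The inverses in Eq.~(\ref{g}) become $\Pi(\Pi b\Pi)^{-1}\Pi$ and $\bar\Pi(\bar\Pi b^{-1}\bar\Pi)^{-1}\bar\Pi$. Using $\bar\Pi\mathcal S\Pi=\bar\Pi u\tau u^\dagger\Pi$ and $\mathcal Su=us$, we find $g^<=zX$, $g^>=Y$ and $n^+=\frac12+\nu$, where
\begin{equation}
X=(1+\xi\gamma\tau^\dagger\bar\gamma\tau)^{-1}\gamma,\qquad
Y=(1+\xi\bar\gamma\tau^\dagger\gamma\tau)^{-1}\bar\gamma,\qquad
\nu=X(1+\xi\tau^\dagger\bar\gamma s)-\tfrac12 .
\label{XY}
\end{equation}
In the window, the determinant in Eq.~(\ref{main}) is $D=\det(1+\xi\gamma\tau^\dagger\bar\gamma\tau)$. Outside it equals one.

We now have $m_0[n^+]=V\nu$ and $m_1=V^2/8$. Since $m_1$ is a scalar, $\beta$ and $\kappa$ enter Eq.~(\ref{main}) only through the Hermitian matrix
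\begin{equation}
\zeta=\beta/6-\tilde\kappa_h/4 .
\end{equation}
In the four-line integral, the region with all energies inside the window has volume $2V^3/3$. Each of the four regions with exactly one energy outside has volume $V^3/6$. Energy conservation excludes the remaining regions. The $\alpha\phi$ cross terms are odd in $\e$ and vanish.

For the $++$ pairing, the $\phi^2V^3$ coefficient is $\Tr\nu^2-8(\det\nu)^2$ from two lines and $\frac23[4\det(\frac14-\nu^2)+\Tr(\frac14-\nu^2)]$ from four lines. The $--$ pairing gives the complex conjugate. Collecting all terms,
\begin{equation}
\F=V\ln D+4\phi V^2\,{\rm Im}\det\nu+V^3\left[-2\,{\rm Im}\Tr(\zeta\nu)+\F_\alpha+\phi^2\F_\phi\right]+O(V^4),
\label{T0}
\end{equation}
with
\begin{align}
\F_\alpha={}&\tfrac13\left[z\Tr(\alpha Y\alpha X)-\tfrac14\Tr\alpha^2+{\rm Re}\Tr(\alpha\nu\alpha\nu)\right],\label{Fa}\\
\F_\phi={}&4z\Tr(\tilde\nu^\dagger Y\tilde\nu X)-\tfrac12+\tfrac13{\rm Re}\left[\Tr\nu^2+16(\det\nu)^2\right]\nonumber\\
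&+\tfrac{2z}{3}\left[4z\det X\det Y+(\det X)\,Y\wedge(1+\xi s^\dagger\bar\gamma s)+(\det Y)\,X\wedge(1+\xi s^\dagger\gamma s)\right].\label{Fp}
\end{align}
Thus, for any polarizations and any angle between the magnetizations, the equilibrium one-particle Green function determines every zero-temperature cumulant through order $V^3$.

\section{Results}

{\it Antiparallel alignment.} Here $\G=2\G_0$ is a scalar. The equilibrium problem is the ordinary Anderson model with levels $\e_{1,2}=\e_d\mp R$, and it does not depend on $p$. In the basis of these levels, $s$, $\alpha$, $\beta$ and $\kappa$ are diagonal. The Hamiltonian is real and $K$ commutes with $\hat{\mathcal S}_0$, so time reversal lets us take $\kappa$ real. The Friedel sum rule \cite{langreth} gives $s={\rm diag}(e^{2i\d_1},e^{2i\d_2})$ with $\d_j=\pi\langle n_j\rangle$.

We fix the other parameters as in Refs.~\cite{mora15,filippone}. Give channel $j$ the Fermi level $\mu_j$, and let $\bar\jmath$ denote the other channel. By Eq.~(\ref{h}), the phase shift at $\e=\mu_j$ is
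\[
\d_j+\alpha_j\mu_j-\phi\mu_{\bar\jmath}+\beta_j\mu_j^2-\kappa_j\mu_j\mu_{\bar\jmath}-\tfrac12\kappa_{\bar\jmath}\mu_{\bar\jmath}^2 .
\]
This must equal $\d_j(\e_1-\mu_1,\e_2-\mu_2)$. Hence
\begin{equation}
\alpha_j=-\frac{\partial\d_j}{\partial\e_j},\quad
\phi=\frac{\partial\d_1}{\partial\e_2},\quad
\beta_j=\frac12\frac{\partial^2\d_j}{\partial\e_j^2},\quad
\kappa_j=-\frac{\partial^2\d_j}{\partial\e_1\partial\e_2},\quad
\zeta_j=\frac1{12}\frac{\partial^2\d_j}{\partial\e_j^2}+\frac14\frac{\partial^2\d_j}{\partial\e_{\bar\jmath}^2}.
\label{par}
\end{equation}
The occupations $\langle n_j\rangle$ are known for all $U$, $\e_1$ and $\e_2$ from the Bethe ansatz \cite{tw}.

The polarization enters through $\gamma=(1+p\rho_x)/2$, where $\rho_x$ and $\rho_z$ are Pauli matrices in this basis. Define
\begin{equation}
\begin{gathered}
x_j=\sin\d_j,\qquad q_j=\sin2\d_j,\qquad \theta=\d_1-\d_2,\qquad \partial_j=\partial/\partial\d_j,\\
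A=x_1^2+x_2^2,\qquad B=x_1^2x_2^2,\qquad C=1-A,\\
w=1-p^2,\qquad y=w\xi,\qquad \eta=p^2\xi\sin^2\theta .
\end{gathered}
\end{equation}
We insert $\tau_j=2ix_je^{i\d_j}$ in Eq.~(\ref{XY}) and use $2x_1x_2\cos\theta=A-\sin^2\theta=2B+q_1q_2/2$. This gives
\begin{equation}
D=(1+yx_1^2)(1+yx_2^2)+\eta
\label{D}
\end{equation}
and
\begin{equation}
\begin{aligned}
X_{jj}&=\frac{1+yx_{\bar\jmath}^2}{2D},&\qquad X_{12}=X_{21}^*&=\frac{p\,(1+yx_1x_2e^{-i\theta})}{2D},\\
\nu_{jj}&=-\frac{i\,\partial_jD}{4D},& \nu_{12}=\nu_{21}^*&=\frac{p\,[1+e^{-i\theta}(yx_1x_2+i\xi\sin\theta)]}{2D}.
\end{aligned}
\label{entries}
\end{equation}
Moreover $Y=\rho_zX\rho_z$, $\nu^\dagger=-\rho_z\nu\rho_z$ and $\det X=\det Y=w/4D$. Since $\det\nu$ is real, the $V^2$ term in Eq.~(\ref{T0}) vanishes.

Equation (\ref{Fp}) now depends on four scalars:
\begin{equation}
\begin{aligned}
-4D\det\nu&=p^2+\eta+y^2q_1q_2/4\equiv M,\\
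4iD\,\Tr\nu&=y\,[q_1+q_2+y(q_1x_2^2+q_2x_1^2)]\equiv Q,\\
4D\,X\wedge(1+\xi s^\dagger\gamma s)&=(2+y)(2+yA)+\eta(4+y)\equiv J,\\
8D\,\Tr(\rho_z\tilde\nu X)&=iy(q_1-q_2).
\end{aligned}
\end{equation}
Its two wedge products are equal, by conjugation with $\rho_z$. Its first term follows from
\[
\Tr(\tilde\nu^\dagger Y\tilde\nu X)=-\Tr[(\rho_z\tilde\nu X)^2]=-[\Tr(\rho_z\tilde\nu X)]^2-2\det\nu\det X .
\]
Therefore
\begin{equation}
6D^2\F_\phi=\tfrac38zy^2(q_1-q_2)^2+zw\left(3M+zw+\tfrac12J\right)+2M^2+DM-3D^2-\tfrac18Q^2 .
\label{mid}
\end{equation}

To simplify this, substitute $zw=1+y-p^2$ and
\[
z(q_1-q_2)^2=(1+y)(q_1-q_2)^2+4\eta\cos^2(\d_1+\d_2).
\]
The terms in $p^4$ and in $\eta^2$ cancel. The terms with an explicit factor $p^2$ add up to $-p^2y(y\sin^2\theta+\eta)/2=-y\eta/2$. With $q_1^2+q_2^2=4(AC+2B)$ and $q_1^2q_2^2=16B(C+B)$, Eq.~(\ref{mid}) becomes $N_0+\eta N_1$, where
\begin{align}
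N_0&=5Cy+\left(2+\tfrac52A-4A^2-4B\right)y^2+\left(2A-\tfrac32A^2+B-5AB\right)y^3+B\left(2-\tfrac52A\right)y^4,\\
N_1&=5Cy+\tfrac12\left[5C-\cos(2\d_1+2\d_2)\right]y^2 .
\end{align}

The $\zeta$ term follows directly from $\nu_{jj}$. The term $\F_\alpha$ does not involve $\phi$, so it can be read off from free electrons with phase shifts $\d_j+\alpha_j\e$. For them $\F=\int_{-V/2}^{V/2}d\e\ln D$. We arrive at
\begin{equation}
\F_{AP}=V\ln D+V^3\left[\mathcal L\ln D+\phi^2\,\frac{N_0+\eta N_1}{6D^2}\right]+O(V^4),\qquad
\mathcal L=\frac12\sum_j\zeta_j\partial_j+\frac1{24}\sum_{jk}\alpha_j\alpha_k\partial_j\partial_k .
\label{AP}
\end{equation}
Together with Eq.~(\ref{par}), this gives all AP cumulants for arbitrary $U$, $\e_d$, $R$ and $p$.

We obtain the current and noise by expanding to second order in $\xi$. Let
\begin{equation}
\T=wA+p^2\sin^2\theta,\qquad v=\T-\T^2+2w^2B,\qquad k_j=\cos2\d_j .
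\end{equation}
Through order $V^3$,
\begin{align}
2\pi I_{AP}&=\T V+V^3\left[\mathcal L\T+\tfrac56wC\phi^2\right],\label{I}\\
\pi S_{AP}&=vV+V^3\left[\mathcal Lv+\tfrac16w^2\phi^2(3k_1^2+3k_2^2+4k_1k_2-1)+\tfrac56wp^2C\phi^2\cos2\theta\right].\label{S}
\end{align}
The low-bias Fano factor is $v/\T$. The conductance formula used in Ref.~\cite{csl}, which is proportional to $1-p^2$, corresponds to the first term of $\T$ only. The second term is present whenever $R\neq0$. At $p=1$ it is the known conductance of a spinless two-level dot \cite{si}.

{\it Parallel alignment.} Now $\gamma=1/2$, while $\G$ does not commute with $H_D$. No spin component is conserved even in equilibrium, and the parameters must be taken from Eqs.~(\ref{match}) and (\ref{shift}). They depend on $p$.

We work in the eigenbasis of $s$, with eigenvalues $e^{2i\d_j}$. There $X$, $Y$ and $\nu$ are given by Eq.~(\ref{entries}) with $p=0$. They are diagonal, so $\zeta_{12}$ drops out of Eq.~(\ref{T0}). In Eq.~(\ref{Fa}), the element $\alpha_{12}$ contributes $|\alpha_{12}|^2(z-D-\xi^2q_1q_2/4)/6D$. Hence
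\begin{equation}
\F_P=V\ln D+V^3\left[\mathcal L\ln D+\phi^2\frac{N_0}{6D^2}+|\alpha_{12}|^2\,\frac{C\xi-\xi^2x_1x_2\cos\theta}{6D}\right]+O(V^4),
\label{P}
\end{equation}
where $y=\xi$, $\eta=0$, $\alpha_j=\alpha_{jj}$ and $\zeta_j=\zeta_{jj}$. The P current and noise are Eqs.~(\ref{I}) and (\ref{S}) with the explicit $p$ set to zero and one extra term in each bracket. These terms are $|\alpha_{12}|^2C/6$ and $|\alpha_{12}|^2\cos^2\theta\cos(2\d_1+2\d_2)/6$, respectively.

{\it Checks.} At $p=0$, Eqs.~(\ref{I}) and (\ref{S}) agree term by term with Tables I and II of Ref.~\cite{oguri} for two levels at $T=0$. Those tables were derived by a different method, from Ward identities for the Keldysh vertex.

If in addition $\d_1=\d_2=\pi/2$, then $\F_\phi=(z^{-1}-1)/6+(z^{-2}-1)/3$. This is the known backscattering of single electrons and pairs \cite{sela,gk}.

A third check tests the noncommuting case. For AP leads with $p=1$, the operator $\Lambda^\dagger\Lambda$ commutes with both $N_L$ and $\hat{\mathcal S}_0$, so $\F_\phi$ must vanish for all $\d_1$ and $\d_2$. It does, because $y=0$.

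{\it Dependence on polarization.} The parameters (\ref{par}) do not depend on $p$, and Eq.~(\ref{I}) is linear in $p^2$. Therefore
\begin{equation}
I_{AP}(p)=(1-p^2)\,I_{AP}(0)+p^2\,I_{AP}(1)+O(V^4)
\label{law}
\end{equation}
for all $U$, $\e_d$ and $R$. This is immediate for free electrons. With interactions it rests on a cancellation between the mean-field and collision terms of Eq.~(\ref{Fp}), which separately contain higher powers of $p$.

At $R=0$ the two channels have equal parameters, and Eq.~(\ref{AP}) depends on $p$ and $\xi$ only through $y$. Through order $V^3$, the AP statistics is then that of the unpolarized dot with each transmitted electron kept independently with probability $1-p^2$.

{\it Spin flip and magnetoresistance.} From here on we take $\e_d=-U/2$. In the AP case $\d_{1,2}=(\pi\pm\theta)/2$, and $\theta=\pi\langle n_1-n_2\rangle$ grows from $0$ to $\pi$ with $R$. Then
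\begin{equation}
\T=w(1+\cos\theta)+p^2\sin^2\theta,\qquad \frac{d\T}{d\theta}=\sin\theta\,(2p^2\cos\theta-w).
\end{equation}
So, for any $U$, spin flip can raise the linear AP conductance if and only if $p^2>1/3$. The maximum is then $\T=(1+p^2)^2/4p^2$.

For $R\to\infty$ the dot is frozen in level 1, and $G^r(0,0)\simeq\rho_z/(R+U/2)$ in both alignments. The transmission $\Tr(\G^LG^r\G^RG^a)$ is then proportional to $1-p^2$ for P and to $1+p^2$ for AP. The low-bias TMR, $(I_P-I_{AP})/I_{AP}$, tends to $-2p^2/(1+p^2)$. The suppression found at high bias in Ref.~\cite{sej} is thus replaced by an inversion. A negative TMR was found in mean-field theory in Ref.~\cite{ls}, and the underlying interference is discussed in Ref.~\cite{ptf}.

In the Kondo limit $\langle n_1+n_2\rangle=1$, and $\theta$ is a universal function of the splitting $2R$ in units of the Kondo temperature \cite{tw}. Let primes denote $d/d(2R)$. Equation (\ref{par}) gives $\alpha_1=\alpha_2=\phi=\theta'/2$ and $\zeta_1=-\zeta_2=\theta''/6$. Also $(\partial_1+\partial_2)^2\T=-4w\cos\theta$ and $(\partial_1+\partial_2)^2v=4w(w-p^2\cos\theta)\cos2\theta$. Hence
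\begin{align}
2\pi I_{AP}&=\T V+V^3\left[\frac{\theta''}{6}\frac{d\T}{d\theta}-\frac{w\theta'^2}{4}\cos\theta\right],\\
\pi S_{AP}&=vV+V^3\left[\frac{\theta''}{6}\frac{dv}{d\theta}+\frac{w\theta'^2}{12}\left\{2w+3(w-p^2\cos\theta)\cos2\theta\right\}\right].
\end{align}
The Kondo magnetization curve therefore fixes both quantities along the whole crossover in $R$. At $R=0$ the cubic terms $\Delta S$ and $\Delta I$ obey $-\Delta S/2\Delta I=(5-8p^2)/3$. This has the same form as the result for a nonmagnetic junction with unequal barriers \cite{mora09}.

{\it Half-metallic leads.} Take the AP case with $p=1$ and any $U$, and tune $R$ so that $\theta=\pi/2$. Equation (\ref{AP}) reduces to $V\ln z$. The valve is perfectly open and noiseless through order $V^3$. We can also find the leading correction.

The coupled channels are now $\psi_L=c_{L\uparrow}$ and $\psi_R=c_{R\downarrow}$, and $\hat{\mathcal S}_0$ interchanges them. An electron is backscattered when $K$ moves it from $\psi_L$ to $\psi_R$. Particle-hole symmetry gives $\alpha_1=\alpha_2$, $\beta=\beta_1\rho_z$ and $\kappa=\kappa_1\rho_z$. The dimension-two part of $K$ is then invariant under spin rotations and cannot backscatter. The dimension-three part transfers exactly one electron. To leading order the backscattering is therefore Poissonian, with a golden-rule rate that has two contributions.

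The first is one-body scattering. With $m_0=V\rho_x/2$ and $m_1=V^2/8$, Eq.~(\ref{h}) gives $h_{RL}=2\beta_1\e^2+\kappa_1V^2/4$. Its contribution to $2\pi$ times the rate is
\[
\int_{-V/2}^{V/2}d\e\,h_{RL}^2=V^5\left(\frac{\beta_1^2}{20}+\frac{\beta_1\kappa_1}{12}+\frac{\kappa_1^2}{16}\right).
\]
The second comes from the collisions $LL\to LR$ and $LR\to RR$. Let $\omega_i>0$ be the energies of the two particles and two holes, measured from their Fermi levels, with $\omega_1$ and $\omega_2$ belonging to the identical pair. Each process contributes
\[
\frac{\kappa_1^2}{2}\int d^4\omega\,\d\Big(V-\sum_i\omega_i\Big)(\omega_1-\omega_2)^2=\frac{\kappa_1^2V^5}{120}.
\]
Adding these,
\begin{equation}
\F=V\ln z+\left(\frac{\beta_1^2}{20}+\frac{\beta_1\kappa_1}{12}+\frac{19\kappa_1^2}{240}\right)V^5\,(z^{-1}-1)+O(V^6).
\label{V5}
\end{equation}
In the Kondo limit $\beta_1=\theta''/4$ and $\kappa_1=\theta''/2$, so the coefficient is $\theta''^2/30$. An ordinary Kondo dot at perfect transmission backscatters at order $V^3$ with effective charge $5e/3$ \cite{sela,gk}. The channel opened by spin flip backscatters at order $V^5$ with charge $e$.

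\section{Conclusion}

We have obtained the counting statistics of an interacting quantum dot with spin flip between ferromagnetic leads, through third order in bias and temperature, Eq.~(\ref{main}). The only physical input is the local Fermi-liquid form of the low-energy theory. At zero temperature the result reduces to the closed forms (\ref{AP}) and (\ref{P}). The AP parameters follow from the Bethe ansatz, while the P parameters require an equilibrium calculation of the dot Green function, which we have not performed.

At low bias these formulas replace the Hartree-Fock current and noise of Ref.~\cite{sej} by expressions valid at any interaction strength. They also extend the exact results for nonmagnetic leads to noncommuting couplings and to all cumulants. The polarization law (\ref{law}) and the fifth-order noise (\ref{V5}) are two predictions that hold from weak interaction to the Kondo limit.

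\begin{thebibliography}{99}
\bibitem{bb} Ya. M. Blanter and M. B\"uttiker, Phys. Rep. {\bf 336}, 1 (2000).
\bibitem{sej} F. M. Souza, J. C. Egues, and A. P. Jauho, {\it Current and Noise in a FM/quantum dot/FM System}, arXiv preprint (2002).
\bibitem{sje} F. M. Souza, A. P. Jauho, and J. C. Egues, Phys. Rev. B {\bf 78}, 155303 (2008).
\bibitem{bkm} M. Braun, J. K\"onig, and J. Martinek, Phys. Rev. B {\bf 74}, 075328 (2006).
\bibitem{luk} S. Lindebaum, D. Urban, and J. K\"onig, Phys. Rev. B {\bf 79}, 245303 (2009).
\bibitem{ls} R. L\'opez and D. S\'anchez, Phys. Rev. Lett. {\bf 90}, 116602 (2003).
\bibitem{csl} M.-S. Choi, D. S\'anchez, and R. L\'opez, Phys. Rev. Lett. {\bf 92}, 056601 (2004).
\bibitem{noz} P. Nozi\`eres, J. Low Temp. Phys. {\bf 17}, 31 (1974).
\bibitem{al} I. Affleck and A. W. W. Ludwig, Phys. Rev. B {\bf 48}, 7297 (1993).
\bibitem{sela} E. Sela, Y. Oreg, F. von Oppen, and J. Koch, Phys. Rev. Lett. {\bf 97}, 086601 (2006).
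\bibitem{gk} A. O. Gogolin and A. Komnik, Phys. Rev. Lett. {\bf 97}, 016602 (2006).
\bibitem{sakano} R. Sakano, A. Oguri, T. Kato, and S. Tarucha, Phys. Rev. B {\bf 83}, 241301(R) (2011).
\bibitem{mora09} C. Mora, P. Vitushinsky, X. Leyronas, A. A. Clerk, and K. Le Hur, Phys. Rev. B {\bf 80}, 155322 (2009).
\bibitem{mora15} C. Mora, C. P. Moca, J. von Delft, and G. Zar\'and, Phys. Rev. B {\bf 92}, 075120 (2015).
\bibitem{oguri} A. Oguri, Y. Teratani, K. Tsutsumi, and R. Sakano, Phys. Rev. B {\bf 106}, 195435 (2022); table numbers refer to arXiv:2111.10483.
\bibitem{filippone} M. Filippone, C. P. Moca, A. Weichselbaum, J. von Delft, and C. Mora, Phys. Rev. B {\bf 98}, 075404 (2018).
\bibitem{lesage} F. Lesage and H. Saleur, Phys. Rev. Lett. {\bf 82}, 4540 (1999).
\bibitem{freton} L. Freton and E. Boulat, Phys. Rev. Lett. {\bf 112}, 216802 (2014).
\bibitem{ll} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
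\bibitem{klich} I. Klich, in {\it Quantum Noise in Mesoscopic Physics}, edited by Yu. V. Nazarov (Kluwer, Dordrecht, 2003).
\bibitem{langreth} D. C. Langreth, Phys. Rev. {\bf 150}, 516 (1966).
\bibitem{tw} A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. {\bf 32}, 453 (1983).
\bibitem{si} P. G. Silvestrov and Y. Imry, Phys. Rev. B {\bf 75}, 115335 (2007); V. Kashcheyevs, A. Schiller, A. Aharony, and O. Entin-Wohlman, Phys. Rev. B {\bf 75}, 115313 (2007).
\bibitem{ptf} J. N. Pedersen, J. Q. Thomassen, and K. Flensberg, Phys. Rev. B {\bf 72}, 045341 (2005).
\end{thebibliography}
\end{document}
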